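\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\dom}{\mathrm{dom}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Coloring closed Noetherian graphs by c.c.c.\ forcing\footnote{2020 AMS subject classification 03E25, 03E35, 05C15.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zapletal proved that a closed Noetherian graph without infinite cliques can be countably chromatic in a model of ZF+DC in which a Hamming graph is not. This paper gives a short proof, using only Cohen reals and a finite support iteration of c.c.c.\ posets. The original assumptions of an inaccessible cardinal and of $\sigma$-compactness are not needed.
\end{abstract}

\section{Introduction}

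How much choice it takes to color a definable graph with countably many colors depends on the graph. Zapletal \cite{z:ngraphs} isolated a class of graphs whose colorings do not produce a Vitali set in ZF+DC. It includes all algebraic graphs on Euclidean spaces with no perfect clique. The purpose of this paper is to give a direct proof of his theorem. The two definitions needed to state it come from \cite{z:ngraphs}.

\begin{definition}
\label{noetheriandefinition}
A graph $\Gamma$ is \emph{Noetherian} if there are no pairwise distinct vertices $x_n, y_n$ for $n\in\omega$ such that

\begin{enumerate}
\item each of the sets $\{x_n\colon n\in\omega\}$ and $\{y_n\colon n\in\omega\}$ is a clique or an anticlique;
\item the set $\{\langle m,n\rangle\colon x_m\mathrel\Gamma y_n\}$ is either $\{\langle m,n\rangle\colon m<n\}$ or $\{\langle m,n\rangle\colon m\neq n\}$.
\end{enumerate}
\end{definition}

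\noindent In \cite{z:ngraphs}, these eight configurations are called the variations of the half graph and of the three-quarter graph.

\begin{definition}
Two points of $\omega^\omega$ are adjacent in the \emph{Hamming graph} $\mathbb{H}_\omega$ if they disagree at exactly one position. The subgraph induced on $\prod_n(n+1)$ is denoted by $\mathbb{H}_{<\omega}$.
\end{definition}

\begin{theorem}
\label{maintheorem}
Let $\Gamma$ be a closed Noetherian graph on a Polish space $X$.

\begin{enumerate}
\item If all cliques of $\Gamma$ are finite, then some generic extension has an inner model of ZF+DC in which $\Gamma$ is countably chromatic and $\mathbb{H}_\omega$ is not.
\item If the sizes of the cliques of $\Gamma$ have a finite bound, then some generic extension has an inner model of ZF+DC in which $\Gamma$ is countably chromatic and $\mathbb{H}_{<\omega}$ is not.
\end{enumerate}
\end{theorem}

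\noindent The main theorem of \cite{z:ngraphs} obtains these consistency results for $\sigma$-compact $X$, relative to an inaccessible cardinal. Its author expected both assumptions to be removable, and neither is used here. As he observes, a Vitali set yields countable colorings of both Hamming graphs, so the models contain no Vitali set.

The original proof forces over the Solovay model with a $\sigma$-closed poset of countable partial colorings. That poset is shown to be Suslin and balanced, which involves a Noetherian topology on $X$ and a ZFC coloring theorem. An auxiliary c.c.c.\ iteration then serves to verify the hypotheses of two preservation theorems of Larson and Zapletal \cite[Chapter 11]{z:geometric}. A more recent, streamlined treatment of balanced forcing \cite{z:independence} also takes place over the Solovay model.

The idea of the present proof is to force with the auxiliary iteration itself. Its conditions are sorted, definably, into a well-ordered family of types, and conditions of one type are often compatible. Given a name for a coloring of the Hamming graph, label each ground model vertex by a color and by the type of a condition forcing that color. This labeling is definable in the ground model. If the ground model is a Cohen extension, the labeling is constant on big cliques, and then two compatible conditions force the same color on adjacent vertices. This argument replaces the $\sigma$-closed poset, the theory of balance, and both preservation theorems. The model is different from the one in \cite{z:ngraphs}, and no claim is made about the further properties of that model proved there.

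Several ingredients are adapted from earlier work. Posets of finite approximations of the kind used here go back to Todorcevic \cite{todorcevic}. The iteration of length $\omega_1$, the locations, and the use of open sets to separate points appearing at different stages come from \cite[Sections 5 and 6]{z:ngraphs}. The propositions of Section~\ref{observationsection} are variants of \cite[Theorem 2.2 and Proposition 2.8]{z:ngraphs}. Propositions~\ref{stepproposition} and~\ref{iterationproposition} merge into one argument what is needed of liminf-centeredness and Ramsey-centeredness \cite{adams, z:geometric, z:ngraphs}. Proposition~\ref{cohenproposition} is the classical argument with finite changes of a Cohen real.

The paper is organized as follows. Section~\ref{observationsection} records two consequences of the Noetherian property. Section~\ref{posetsection} studies the poset of finite anticliques, and Section~\ref{iterationsection} iterates it to add a coloring. Section~\ref{finalsection} defines the model and proves the theorem.

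Terminology follows \cite{jech}. Graphs have no loops, and a graph on $X$ is \emph{closed} if its union with the diagonal is closed in $X^2$. Throughout, $\Gamma$ is a closed Noetherian graph on a Polish space $X$ with no infinite clique. \emph{Case 1} and \emph{case 2} refer to the two items of the theorem. Fix a real coding $X$, $\Gamma$, and an enumerated countable basis of $X$; these objects are reinterpreted from this \emph{code} in generic extensions. By Mostowski's absoluteness theorem, $\mathbf{\Sigma}^1_1$ statements are absolute between transitive models of ZFC containing their parameters. The failure of any of the hypotheses on $\Gamma$ is such a statement, so the hypotheses hold in all generic extensions.

\section{Preliminary observations}
\label{observationsection}

For a set $A\subseteq X$ write $N(A)=\{y\in X\colon\forall x\in A\ x\mathrel\Gamma y\}$ for the set of its common neighbors. Note that $N(A)$ is disjoint from $A$. The Noetherian property enters the proof only through the following proposition.

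\begin{proposition}
\label{finiteproposition}
Every set $A\subseteq X$ has a finite subset $F$ with $N(F)=N(A)$.
\end{proposition}

\begin{proof}
Otherwise, recursively choose $y_n\in N(\{x_m\colon m<n\})\setminus N(A)$ and a point $x_n\in A$ not adjacent to $y_n$. Then $x_m\mathrel\Gamma y_n$ holds for $m<n$ and fails for $m=n$. It follows that both sequences are injective. The points $x_n$ with $x_n=y_n$ form a clique, so there are only finitely many of them. Passing to a subsequence, we may therefore assume that all the points $x_n, y_n$ are pairwise distinct. By Ramsey's theorem, we may also assume that each of the statements $x_m\mathrel\Gamma x_n$, $y_m\mathrel\Gamma y_n$, and $y_m\mathrel\Gamma x_n$ has the same truth value for all $m<n$. This is a configuration excluded by Definition~\ref{noetheriandefinition}.
\end{proof}

\begin{proposition}
\label{separationproposition}
Let $Y\subseteq X$ be a set such that every nonempty finite subset of $Y$ with a common neighbor has one in $Y$. Then no point $x\in X\setminus Y$ belongs to the closure of the set of its neighbors in $Y$.
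\end{proposition}

\begin{proof}
Let $A$ be the set of neighbors of $x$ in $Y$, and assume that it is nonempty. Choose a nonempty finite set $F\subseteq A$ with $N(F)=N(A)$. Since $x\in N(F)$, there is a point $y\in Y\cap N(F)=Y\cap N(A)$. Then $y\notin A$, so $y$ is neither adjacent nor equal to $x$. Thus the closed set $\{y\}\cup N(\{y\})$ includes $A$ and omits $x$.
\end{proof}

\section{The anticlique poset}
\label{posetsection}

This section deals with a single step of the iteration.

\begin{definition}
$Q$ is the poset of finite $\Gamma$-anticliques, ordered by reverse inclusion. A \emph{location} is a finite sequence $\langle O_i\colon i<l\rangle$ of pairwise disjoint basic open sets such that no edge of $\Gamma$ joins two different sets of the sequence. A condition $q\in Q$ is \emph{at} this location if $q=\{q(i)\colon i<l\}$, where $q(i)\in O_i$ for all $i<l$.
\end{definition}

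\noindent Every condition is at some location, because $\Gamma$ is closed. Locations are identified with elements of $\omega^{<\omega}$ through the enumeration of the basis. Note that the union of finitely many pairwise compatible conditions is a condition.

\begin{proposition}
\label{ramseyproposition}
Fix a location, and consider indexed families of conditions at it.

\begin{enumerate}
\item Every infinite family has an infinite pairwise compatible subfamily.
\item In case 2, for every $k\in\omega$, every sufficiently big finite family has a pairwise compatible subfamily of size $k$.
\end{enumerate}

\noindent In particular, $Q$ is c.c.c.
\end{proposition}

\begin{proof}
Let $l$ be the length of the location. Color a pair $q,q'$ from the family by the least $i<l$ such that $q(i)\mathrel\Gamma q'(i)$, and by $l$ if there is no such $i$. Pairs of color $l$ are compatible, by the definition of a location. A homogeneous set of color $i<l$ gives a $\Gamma$-clique of the same size. The two items now follow from the infinite and the finite Ramsey theorem respectively. The last sentence follows from (1), as there are only countably many locations.
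\end{proof}

\noindent The next definition makes it possible to treat the two cases together from now on.

\begin{definition}
In case 1, let $Z=\omega^\omega$ and $\mathbb{H}=\mathbb{H}_\omega$, and call a subset of $Z$ \emph{large} if it contains an infinite $\mathbb{H}$-clique. In case 2, let $Z=\prod_n(n+1)$ and $\mathbb{H}=\mathbb{H}_{<\omega}$, and call a subset of $Z$ \emph{large} if it contains $\mathbb{H}$-cliques of all finite sizes.
\end{definition}

\noindent A large set stays large in generic extensions. By the pigeonhole principle, the sets which are not large form an ideal. Consequently, every large set carries an ultrafilter consisting of large sets.

\begin{proposition}
\label{stepproposition}
Let $a\subseteq Z$ be large, and let $q_z\in Q$ for $z\in a$ be conditions at the same location. Then some condition in $Q$ forces the set $\{z\in a\colon q_z\in\dot G\}$ to be large.
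\end{proposition}

\begin{proof}
In case 1, first shrink $a$ to an infinite $\mathbb{H}$-clique. In either case, it then suffices to force that the set in question contains $\mathbb{H}$-cliques of all finite sizes.

Let $U$ be an ultrafilter on $a$ consisting of large sets, and let $l$ be the length of the location. For $i<l$ put
\[
A_i=\{x\in X\colon x\mathrel\Gamma q_z(i)\text{ for $U$-almost all }z\}.
\]
By Proposition~\ref{finiteproposition}, $N(A_i)=N(F_i)$ for some finite $F_i\subseteq A_i$. Hence $q_z(i)\in N(A_i)$ for $U$-almost all $z$. Choose $w\in a$ such that $q_w(i)\in N(A_i)$ for all $i<l$. We show that $q_w$ is the required condition.

Let $r\leq q_w$ and $k\in\omega$. For each $i<l$, the anticlique $r$ contains $q_w(i)$, and so it is disjoint from $A_i$. As $r$ is finite, the set $b=\{z\in a\colon r\cup q_z\in Q\}$ belongs to $U$, and is therefore large. By Proposition~\ref{ramseyproposition}, there is an $\mathbb{H}$-clique $e\subseteq b$ of size $k$ such that the conditions $q_z$ for $z\in e$ are pairwise compatible. Then $r\cup\bigcup_{z\in e}q_z$ is a condition below $r$ which forces $q_z\in\dot G$ for all $z\in e$.
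\end{proof}

\section{The iteration}
\label{iterationsection}

Let $\langle P_\alpha\colon\alpha\leq\omega_1\rangle$ be the finite support iteration whose iterand at stage $\beta$ is $Q$ as computed in the $P_\beta$-extension, and write $P=P_{\omega_1}$. To be specific, a condition in $P_\alpha$ is a function $p$ on a finite subset of $\alpha$ such that each $p(\beta)$ is a nice $P_\beta$-name for a real, forced by all conditions to code an element of $Q$. The poset $P$ is then definable from the code of $\Gamma$.

Finite support iterations of c.c.c.\ posets are c.c.c.\ \cite[Chapter 16]{jech}. By induction on $\alpha$, it follows that all conditions in $P_\alpha$ and all nice $P_\alpha$-names for reals are hereditarily countable. Each of them is therefore definable from a real. It also follows that every real of the $P$-extension appears at a countable stage.

\begin{definition}
A condition $p\in P$ has \emph{type} $t$ if $t\colon\dom(p)\to\omega^{<\omega}$ is a function such that for every $\beta\in\dom(p)$, $p\restriction\beta$ forces that $p(\beta)$ is at location $t(\beta)$.
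\end{definition}

\noindent Types are finite partial functions from $\omega_1$ to $\omega^{<\omega}$, so they can be definably coded by ordinals.

\begin{proposition}
\label{iterationproposition}
Let $\alpha\leq\omega_1$.

\begin{enumerate}
\item The conditions which have a type are dense in $P_\alpha$.
\item If $a\subseteq Z$ is large and $p_z\in P_\alpha$ for $z\in a$ are conditions of the same type $t$, then some condition in $P_\alpha$ forces the set $\{z\in a\colon p_z\in\dot G\}$ to be large.
\end{enumerate}
\end{proposition}

\begin{proof}
Both items are proved by induction on $\alpha$, and both are trivial for conditions with empty domain.

For (1), let $p\in P_\alpha$ and $\beta=\max\dom(p)$. Strengthen $p\restriction\beta$ in $P_\beta$, first to decide a location of $p(\beta)$, and then to a condition $p'$ which has a type. The condition $p'\cup\{\langle\beta,p(\beta)\rangle\}$ is below $p$ and has a type.

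For (2), let $\beta=\max\dom(t)$. The conditions $p_z\restriction\beta$ have the same type, so some $r\in P_\beta$ forces the set $b=\{z\in a\colon p_z\restriction\beta\in\dot G_\beta\}$ to be large. In any $P_\beta$-extension by a filter containing $r$, the conditions $p_z(\beta)$ for $z\in b$ are all at location $t(\beta)$. Proposition~\ref{stepproposition}, applied in that extension, gives a condition in $Q$ which forces $p_z(\beta)$ into the generic filter for a large set of $z\in b$. If $\dot q$ is a name for this condition, then $r\cup\{\langle\beta,\dot q\rangle\}$ is as required.
\end{proof}

\begin{proposition}
\label{coloringproposition}
There is a $P$-name $\dot c$, definable from the code of $\Gamma$, for a countable coloring of $\Gamma$ on the whole space $X$ of the extension.
\end{proposition}

\begin{proof}
Let $G\subset P$ be generic and work in $V[G]$. Write $G_\beta=G\cap P_\beta$, and let $I_\beta$ be the union of the generic filter on the $\beta$-th iterand; it is a $\Gamma$-anticlique. For $x\in X$ define

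\begin{itemize}
\item $\beta(x)$ as the least $\beta<\omega_1$ such that $x\in V[G_\beta]$;
\item $n(x)$ as the least $n\in\omega$ such that $x\in I_{\beta(x)+n}$;
\item $O(x)$ as the first basic open set which contains $x$ and contains no neighbor $y$ of $x$ with $\beta(y)<\beta(x)$.
\end{itemize}

\noindent The number $n(x)$ exists by genericity. Indeed, if $\dot x$ is a $P_\beta$-name for a point and $p\in P$, then $\beta+n\notin\dom(p)$ for some $n$, and $p$ can be extended by placing $\{\dot x\}$ at that coordinate. The set $O(x)$ exists by Proposition~\ref{separationproposition} applied to $Y=\{y\in X\colon\beta(y)<\beta(x)\}$. Indeed, a nonempty finite subset of $Y$ lies in $V[G_\gamma]$ for some $\gamma<\beta(x)$, and if it has a common neighbor then it has one in $V[G_\gamma]$, by Mostowski absoluteness.

Put $c(x)=\langle n(x),O(x)\rangle$, and suppose that $x\mathrel\Gamma y$. If $\beta(x)=\beta(y)$ then $n(x)\neq n(y)$, since the sets $I_\beta$ are anticliques. If, say, $\beta(y)<\beta(x)$, then $y\in O(y)\setminus O(x)$. Thus $c$ is a coloring with countably many colors. Let $\dot c$ be the canonical name given by this definition.
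\end{proof}

\section{Finishing the proof}
\label{finalsection}

The iteration will be performed over a Cohen extension. Start with any model $V_0$ of ZFC containing the code of $\Gamma$. The Cohen poset on $Z$ consists of the finite initial segments of elements of $Z$. Let $V=V_0[z_\xi\colon\xi<\omega_1]$ be an extension by the finite support product of $\omega_1$ copies of this poset.

\begin{proposition}
\label{cohenproposition}
In $V$, every function $d\colon Z\to\mathrm{Ord}$ definable from a real and ordinals is constant on a large set.
\end{proposition}

\begin{proof}
The real parameter depends on only countably many coordinates, so for some $\eta<\omega_1$ it belongs to $V'=V_0[z_\xi\colon\xi\neq\eta]$. The point $z=z_\eta$ is Cohen generic over $V'$, and $V=V'[z]$. Let $\delta=d(z)$. Some initial segment $s$ of $z$ forces over $V'$ that the formula defining $d$ assigns the value $\delta$ to the generic point.

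For $m\geq|s|$, let $e_m$ be the set of all points of $Z$ which agree with $z$ except possibly at $m$. Every $z'\in e_m$ extends $s$, is Cohen generic over $V'$, and satisfies $V'[z']=V$. Hence $d(z')=\delta$. The set $e_m$ is an $\mathbb{H}$-clique, infinite in case 1 and of size $m+1$ in case 2. Thus $d^{-1}\{\delta\}$ is large.
\end{proof}

\noindent The last ingredient is standard.

\begin{fact}
\label{dcfact}
\textnormal{(ZFC)} If $A$ is a set of reals, then $L(\mathbb{R},A)$ is a model of ZF+DC, and each of its elements is definable from $A$, a real, and an ordinal.
\end{fact}

\noindent To recall the reason, $L(\mathbb{R},A)$ is the range of a map on $\mathrm{Ord}\times\mathbb{R}$ definable in it from $A$. Given an instance of DC, build a solution using choice, at each step minimizing the ordinal and then choosing a real. The sequence of chosen reals belongs to $L(\mathbb{R},A)$, and the solution can be recovered from it there.

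\begin{proof}[Proof of Theorem~\ref{maintheorem}]
Compute $P$ in $V$, and let $G\subset P$ be generic over $V$. Let $c=\dot c/G$ be the coloring of Proposition~\ref{coloringproposition}, coded as a set of reals, and let $M$ be $L(\mathbb{R},c)$ as computed in $V[G]$. Then $M$ satisfies ZF+DC, and $c$ witnesses that $\Gamma$ is countably chromatic in $M$.

Suppose that $M$ contains a coloring $f\colon Z\to\omega$ of $\mathbb{H}$. By Fact~\ref{dcfact}, there are a formula $\phi$, a nice name $\dot r$ for a real, an ordinal $\delta$, and a condition $p\in G$ forcing that $\phi(\cdot,\cdot,\dot c,\dot r,\check\delta)$ defines a coloring of $\mathbb{H}$ with values in $\omega$.

Work in $V$, and code pairs of a type and a natural number by ordinals in a definable way. For $z\in Z$ let $d(z)$ be the least pair $\langle t,k\rangle$ such that some condition of type $t$ below $p$ forces $\phi(\check z,\check k,\dot c,\dot r,\check\delta)$. Such a pair exists by Proposition~\ref{iterationproposition}(1). The function $d$ is definable from $p$, $\dot r$, $\delta$, and the code of $\Gamma$. Since $p$ and $\dot r$ are hereditarily countable, $d$ is definable from a real and an ordinal. By Proposition~\ref{cohenproposition}, it takes a constant value $\langle t,k\rangle$ on a large set $a\subseteq Z$.

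For each $z\in a$ choose a condition $p_z\leq p$ witnessing $d(z)=\langle t,k\rangle$. By Proposition~\ref{iterationproposition}(2), some condition forces the set $\{z\in a\colon p_z\in\dot G\}$ to be large, and in particular to contain an edge. So there are $\mathbb{H}$-adjacent points $z,z'\in a$ such that $p_z$ and $p_{z'}$ are compatible. A common lower bound of these two conditions forces both $z$ and $z'$ to receive the color $k$, contradicting the choice of $p$. Therefore $\mathbb{H}$ is not countably chromatic in $M$, which proves both items of the theorem.
\end{proof}

\end{document}
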